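\documentclass[11pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that stochastic Kronecker graphs\\ have no power law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Karo\'nski, Koch and Makai proved that, whatever its parameters, the stochastic Kronecker graph a.a.s.\ fails to have a power law degree distribution. We give a short proof which treats all parameters at once and needs no asymptotic formula for the degree counts. It shows that a.a.s., for every $d$, the proportion of vertices of one of the degrees $d$, $2d$, $3d$ is exponentially small in $d$. The reason is that the expected degrees lie in a geometric progression, whereas $2$ and $3$ are not integer powers of a common number.
\end{abstract}
MSC Primary: 05C80

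\section{Introduction}

Leskovec, Chakrabarti, Kleinberg and Faloutsos \cite{LCKF} proposed the stochastic Kronecker graph as a model of large networks, supported in part by simulations in which its degrees appeared to obey a power law. The model is specified by constants $0<\alpha,\beta,\gamma<1$, which form a matrix $P$ with entries
\[P_{1,1}=\alpha,\qquad P_{0,1}=P_{1,0}=\beta,\qquad P_{0,0}=\gamma.\]
The graph $K(n,P)$ has vertex set $\mathbb{Z}_2^n$, and its edges $\{u,v\}$ appear independently with probabilities
\[p_{u,v}=\prod_{i=1}^n P_{u_i,v_i}.\]
As in the computations of \cite{KKKM}, we allow $u=v$, and a loop adds one to the degree. The results also hold without loops, as explained at the end of Section~\ref{gaps}.

Kang, Karo\'nski, Koch and Makai \cite{KKKM} showed that the apparent power law does not persist as $n\to\infty$. They use a Poisson approximation to write the expected number of vertices of a fixed degree as a sum of $n+1$ terms. Then they estimate this sum in six parameter regimes, one of which splits into three subcases. We know of no other proof that covers all parameters.

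Our argument builds on an earlier observation of Seshadhri, Pinar and Kolda \cite{SPK} about the related R-MAT multigraph, in which a prescribed linear number of edges is sampled. There the logarithms of the expected degrees are equally spaced, and a degree whose logarithm falls well between two of them is exponentially rare. They make this precise by an asymptotic formula for the expected degree counts, for degrees ranging from order $n$ to about $2^{n/2}$, and conclude that R-MAT has no power law. Alabi and Kalimeris \cite{AK} discuss the same effect for $3\times3$ matrices. Results on R-MAT do not transfer automatically to $K(n,P)$; see Chin et al.\ \cite{Chin} for a comparison of the models. Our contribution is a form of this gap argument which holds in $K(n,P)$ for all parameters and all degrees, with neither approximations nor a case analysis.

\subsection{Main results}

Throughout, $P$ is fixed, logarithms are natural, and \emph{a.a.s.}\ means with probability tending to one as $n\to\infty$. Let $Z_d$ be the number of vertices of degree $d$ in $K(n,P)$. As in \cite{KKKM}, a \emph{power law degree distribution} requires constants $c,\tau>0$ such that $Z_d=(1+o(1))\,cd^{-\tau}2^n$ for every fixed $d\geq1$.

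\begin{theorem}[Kang, Karo\'nski, Koch and Makai \cite{KKKM}]\label{main}
Let $0<\alpha,\beta,\gamma<1$ be arbitrary. Then a.a.s.\ the degree distribution of $K(n,P)$ is not a power law.
\end{theorem}

We deduce this from a stronger statement.

\begin{theorem}\label{three}
Let $0<\alpha,\beta,\gamma<1$ be arbitrary. There is a constant $\varepsilon=\varepsilon(P)>0$ such that a.a.s.
\begin{equation}\label{eq:three}
\min\{Z_d,Z_{2d},Z_{3d}\}\leq e^{-\varepsilon d}\,2^n\qquad\text{for all integers } d\geq1.
\end{equation}
\end{theorem}

Since \eqref{eq:three} holds for all $d$ simultaneously, it rules out even a lower bound $Z_m\geq cm^{-\tau}2^n$ throughout any range $d\leq m\leq 3d$ with $d$ large, whether $d$ is fixed or grows with $n$.

The proof in \cite{KKKM} also shows that the degrees are asymptotically Poisson when $\alpha+\beta=\beta+\gamma=1$, and that otherwise some fixed degree is taken by only $o(2^n)$ vertices. We do not need this dichotomy, but our lemmas recover it in a few lines, for every positive degree.

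\begin{theorem}\label{fixed}
For every fixed $d\geq1$, the proportion $2^{-n}Z_d$ converges in probability to $1/(e\,d!)$ if $\alpha+\beta=\beta+\gamma=1$, and to $0$ otherwise.
\end{theorem}

Qu and Makowski \cite[Lemma 4.2]{QM} obtained similar degenerate limits for multiplicative attribute graphs, away from a boundary case.

\subsection{Outline of the proofs}

The ratio of any two expected degrees is an integer power of $(\alpha+\beta)/(\beta+\gamma)$. These powers stay away from at least one $k\in\{2,3\}$, so $d$ and $kd$ cannot both be close to an expected degree. By Chernoff's bound, one of the two is then an exponentially unlikely degree for \emph{every} vertex. Thus we never have to count the vertices with a given expected degree, and the sum analyzed in \cite{KKKM} does not arise. A variance bound turns the resulting estimate on expectations into Theorem~\ref{three}.

The whole proof of Theorems~\ref{main} and~\ref{three} is in Section~\ref{gaps}. It takes only Markov's and Chebyshev's inequalities from probability theory. Theorem~\ref{fixed} is proved in Section~\ref{limit}.

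\section{Gaps in the degree sequence: proofs of Theorems~\ref{main} and~\ref{three}}\label{gaps}

Let $w(v)$ be the number of ones in $v$. Expanding a product gives the well-known formula (see \cite{MX,KKKM}) for the expected degree of $v$:
\begin{equation}\label{eq:mean}
\lambda_v:=\sum_{u}p_{u,v}=\prod_{i=1}^n\left(P_{0,v_i}+P_{1,v_i}\right)=(\alpha+\beta)^{w(v)}(\beta+\gamma)^{n-w(v)}.
\end{equation}
We also recall Chernoff's argument. For every integer $m\geq1$ and every $x>0$, the independence of the edges yields
\begin{equation}\label{eq:pgf}
x^m\,\mathbb{P}(\deg v=m)\leq\mathbb{E}\left(x^{\deg v}\right)=\prod_{u}\big(1+(x-1)p_{u,v}\big)\leq e^{(x-1)\lambda_v}.
\end{equation}
With $x=m/\lambda_v$ this becomes
\begin{equation}\label{eq:chernoff}
\mathbb{P}(\deg v=m)\leq\exp\left(-m\,g\Big(\log\frac{\lambda_v}{m}\Big)\right),\quad\text{where } g(s)=e^s-1-s.
\end{equation}
The function $g$ vanishes at $0$ and increases strictly as $s$ moves away from $0$ in either direction.

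\begin{lemma}\label{gap}
There is a constant $\varepsilon=\varepsilon(P)>0$ such that for all $n,d\geq1$ some $m\in\{d,2d,3d\}$ satisfies $\mathbb{E}(Z_m)\leq e^{-2\varepsilon d}\,2^n$.
\end{lemma}

\begin{proof}
Put $h=\log\frac{\alpha+\beta}{\beta+\gamma}$, which may be zero. By \eqref{eq:mean}, we have $\log(\lambda_u/\lambda_v)\in h\mathbb{Z}$ for all vertices $u,v$. Since $\log3/\log2$ is irrational, we can fix $k\in\{2,3\}$ with $\log k\notin h\mathbb{Z}$. Let $2\delta>0$ be the distance from $\log k$ to $h\mathbb{Z}$, and define $\varepsilon>0$ by $2\varepsilon=\min\{g(-\delta),g(\delta)\}$.

For any two vertices $u,v$, not necessarily distinct, we have
\[\left|\log\frac{\lambda_u}{kd}\right|+\left|\log\frac{\lambda_v}{d}\right|\geq\left|\log\frac{\lambda_u}{\lambda_v}-\log k\right|\geq2\delta.\]
Minimizing over $u$ and over $v$, we find $m\in\{d,kd\}$ such that $|\log(\lambda_v/m)|\geq\delta$ for every vertex $v$. For this $m$, Inequality \eqref{eq:chernoff} gives $\mathbb{P}(\deg v=m)\leq e^{-2\varepsilon m}\leq e^{-2\varepsilon d}$. Now sum over the $2^n$ vertices.
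\end{proof}

To bound the variance we condition on a single edge, as is done in \cite{KKKM} for $\alpha+\beta=\beta+\gamma=1$. Write $\eta=\max\{\alpha,\beta,\gamma\}<1$, so that $p_{u,v}\leq\eta^n$ for all $u,v$.

\begin{lemma}\label{variance}
For all $n,m\geq1$ we have $\mathrm{Var}(2^{-n}Z_m)\leq2^{-n}+\eta^n$.
\end{lemma}

\begin{proof}
We have $Z_m=\sum_v I_v$, where $I_v$ is the indicator of $\deg v=m$. Let $u\neq v$. Once we know whether the edge $\{u,v\}$ is present, $I_u$ and $I_v$ depend on disjoint sets of edges and are therefore independent. Denote their conditional means by $a_1,b_1$ if the edge is present and by $a_0,b_0$ if it is absent. Then
\[\mathrm{Cov}(I_u,I_v)=p_{u,v}(1-p_{u,v})(a_1-a_0)(b_1-b_0)\leq\eta^n.\]
As $\mathrm{Var}(I_v)\leq1$, it follows that $\mathrm{Var}(Z_m)\leq2^n+4^n\eta^n$.
\end{proof}

The two theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{three}]
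Take $\varepsilon$ and $m=m(n,d)$ from Lemma~\ref{gap}, and let
\[q_{n,d}=\mathbb{P}\left(2^{-n}Z_m>e^{-\varepsilon d}\right).\]
The threshold $e^{-\varepsilon d}$ exceeds the mean of $2^{-n}Z_m$ by at least $e^{-\varepsilon d}-e^{-2\varepsilon d}>0$. Hence, for each fixed $d$, Lemma~\ref{variance} and Chebyshev's inequality give $q_{n,d}\to0$ as $n\to\infty$. Markov's inequality gives the summable bound $q_{n,d}\leq e^{-\varepsilon d}$ for all $n$. By dominated convergence $\sum_{d\geq1}q_{n,d}\to0$, and this sum bounds the probability that \eqref{eq:three} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that \eqref{eq:three} holds, as it a.a.s.\ does. Given any $c,\tau>0$, fix $d$, independently of $n$, so large that $e^{-\varepsilon d}<\frac c2(3d)^{-\tau}$. Then one of the three fixed degrees $m\in\{d,2d,3d\}$ has $Z_m<\frac c2\,m^{-\tau}2^n$, which is incompatible with a power law with constants $c$ and $\tau$.
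\end{proof}

If loops are forbidden, keep $\lambda_v$ as defined in \eqref{eq:mean}. The factor $u=v$ disappears from \eqref{eq:pgf}, and the upper bound there becomes $e^{(x-1)(\lambda_v-p_{v,v})}\leq e^{\eta^n}e^{(x-1)\lambda_v}$. Thus the bounds in \eqref{eq:chernoff} and Lemma~\ref{gap} are multiplied by $e^{\eta^n}=1+o(1)$, and each expected degree drops by at most $\eta^n$. Neither change affects the arguments above or in the next section.

\section{Vertices of fixed degree: proof of Theorem~\ref{fixed}}\label{limit}

For the Poisson limit we use Le Cam's inequality \cite{LeCam}: if $X$ is a sum of independent indicator variables with means $p_j$, and $\lambda=\sum_jp_j$, then
\[\sum_{\ell\geq0}\left|\mathbb{P}(X=\ell)-e^{-\lambda}\frac{\lambda^\ell}{\ell!}\right|\leq2\sum_jp_j^2.\]

\begin{proof}[Proof of Theorem~\ref{fixed}]
By Lemma~\ref{variance} it suffices to find the limit of $2^{-n}\mathbb{E}(Z_d)$. If $\alpha+\beta=\beta+\gamma=1$, then every vertex $v$ has $\lambda_v=1$ and $\sum_up_{u,v}^2\leq\eta^n$, so Le Cam's inequality gives the limit $1/(e\,d!)$.

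Otherwise write $\log(\lambda_v/d)=s_n+hw(v)$, where $s_n=n\log(\beta+\gamma)-\log d$ and $h$ is as in the proof of Lemma~\ref{gap}. Since $d\,g(s)\geq g(s)\geq|s|-1$ for all real $s$, Inequality \eqref{eq:chernoff} implies
\[2^{-n}\mathbb{E}(Z_d)\leq\sum_{w=0}^n2^{-n}\binom nw e^{1-|s_n+hw|}.\]
If $h=0$, then $\beta+\gamma\neq1$, so $|s_n|\to\infty$ and the sum tends to zero. If $h\neq0$, comparison with two geometric series gives $\sum_we^{-|s_n+hw|}\leq2/(1-e^{-|h|})$. As $2^{-n}\binom nw=O(n^{-1/2})$ uniformly in $w$, the sum again tends to zero.
\end{proof}

\end{document}
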